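\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{indentfirst}
\usepackage[numbers,sort&compress]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\title{Exact Constraint of the Measurement Disturbance Relation on the Quantum Correlation of Successive Meters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Du and Qiao showed that a measurement disturbance relation (MDR) bounds a sum of two correlation functions in a tripartite state. We extend their theorem to $n$ successive meters, each choosing its observable at random, and find the strongest constraint that the MDR implies. For anticommuting qubit observables the constraint is attained. This gives the exact quantum trade-off among the CHSH values of $n$ sequential observers who use arbitrary instruments. The largest value that all of them can reach is $2+[c+o(1)]2^{-n}$ with $c\approx0.68$ for unbiased settings, and $2+[\pi^2+o(1)]/n^2$ when the bias is optimized. One Bell pair and a classical record suffice to reach these values.
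\end{abstract}

\section{Introduction}

In quantum mechanics (QM) a measurement that gains information about one observable disturbs another. The measurement disturbance relations (MDRs) of Ozawa \cite{Ozawa,Ozawa-joint}, Hall \cite{Hall} and Branciard \cite{Branciard} quantify this trade-off. Li, Du and Qiao \cite{LDQ} showed that an MDR also limits the sharing of correlation. When one particle of an entangled pair interacts with a meter, the MDR bounds a sum of two correlation functions. For qubits, Branciard's relation then reproduces the bound of Toner and Verstraete \cite{TV} on the sum of two Clauser-Horne-Shimony-Holt (CHSH) values \cite{CHSH}. The theorem of Ref.~\cite{LDQ} concerns one fixed interaction and retains one number from the MDR. An extension to successive meters was suggested there but not carried out.

Successive meters that choose their observables are studied in the sequential sharing of nonlocality. Silva {\it et al.} \cite{Silva} showed that arbitrarily many observers with biased settings can violate the CHSH inequality with one distant party, by amounts that fall superexponentially. Brown and Colbeck \cite{BC} removed the bias and gave evidence that their violations fall doubly exponentially; see also \cite{SKP}. Both Ref.~\cite{Silva} and Ref.~\cite{BC} ask what is gained when the observers pass on classical information. Recently Steffinlongo, D'Alessandro and Renner \cite{SDR} used a small classical record to obtain exponentially small violations with sequences of observers on both sides. On the side of upper bounds, Bowles, Baccari and Salavrakos \cite{BBS} confirmed numerically that the two-observer trade-off of Ref.~\cite{Silva} is optimal in any dimension, and Padovan {\it et al.} \cite{Padovan} derived a cross section of the two-observer set. To our knowledge no tight bound was known for three or more observers.

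Here we convert the whole boundary of an MDR into inequalities for any number of meters, and prove that they are the best that the MDR implies. They contain the theorem of Ref.~\cite{LDQ}, and they solve the sequential CHSH problem for general instruments, which include classical communication. Section 2 describes the successive measurements and represents an MDR by a curve. Section 3 gives the general constraint, its consequences for the CHSH inequality, and a scheme that attains the bound. Section 4 concludes.

\section{The MDR for successive measurements}

\subsection{The successive meters and their disturbance}

Let particles 1 and 2 be in a state $\rho_{12}$, pure or mixed, and let $A'$, $B'$ be Hermitian operators of particle 2. All Hilbert spaces have finite but arbitrary dimension. Particle 1 is sent through $n$ meters. Meter $k$ receives the setting $y_k=0$ or $1$ with probability $p_k^0$ or $p_k^1$, independently of the source and of the other settings. Setting 0 asks for an estimate of $A'$, and setting 1 for an estimate of $B'$. The meter applies any quantum instrument depending on $y_k$, shows a real reading $M_k$, and hands its output system to the next meter. The output may hold a record of earlier settings and readings. This is the general sequential scenario of Refs.~\cite{Gallego,BBS}.

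We call $h=(y_1,\dots,y_k)$ a {\it history} and $y_k$ its {\it type}. For a history of type 0 we define, with the settings fixed to $h$,
\begin{equation}
F_h=E(A_2',M_k)-\tfrac12\big(\langle A_2'^2\rangle+\langle M_k^2\rangle\big)
=-\tfrac12\langle(M_k-A_2')^2\rangle\;, \label{score}
\end{equation}
where $E(X,Y)=\langle XY\rangle$. For type 1, $B'$ replaces $A'$. When the readings are restricted to $\pm1$ the subtracted term is a constant; we then drop it, so that $F_h$ is the correlation function itself. Averaging over the earlier settings, whose probability is $P(h)$, gives
\begin{equation}
F_k^y=\sum_{h\in\{0,1\}^{k-1}}P(h)\,F_{hy}\;.
\end{equation}

Reference \cite{LDQ} takes a maximally entangled state with $A_1|\psi_{12}\rangle=A_2'|\psi_{12}\rangle$ and $B_1|\psi_{12}\rangle=B_2'|\psi_{12}\rangle$. Particle 1 interacts with a particle 3, and then $A_3$ and $B_1$ are read. In our notation this is the history $(0,1)$ with $M_1=A_3$ and $M_2=B_1$. It is shown there that $-2F_{(0)}$ and $-2F_{(0,1)}$ equal Ozawa's squared error $\epsilon(A)^2$ and squared disturbance $\eta(B)^2$, averaged over an orthonormal basis of input states. The resulting theorem is
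\begin{equation}
E(A_2',A_3)+E(B_2',B_1)\le\tfrac12\big(\langle A_2'^2\rangle+\langle A_3^2\rangle+\langle B_2'^2\rangle+\langle B_1^2\rangle-\gamma_{\rm q}\big)\;. \label{LDQ}
\end{equation}
Here $\gamma_{\rm q}$ is the least value of $\epsilon(A)^2+\eta(B)^2$ allowed by the MDR, averaged over a basis and maximized over bases.

\subsection{The boundary curve of an MDR}

Call two histories {\it linked} if they have different types and one is an initial segment of the other. Fix the settings to the longer one. The two readings are then outcomes of one joint measurement on particle 1, and the later settings do not change the value of $F$ for the shorter history. So an MDR applies to every linked pair.

We represent the MDR by a {\it curve} $(u(t),v(t))$, $0\le t\le T$, of Lipschitz functions with $u$ nonincreasing and $v$ nondecreasing. We require that, for every joint measurement on particle 1, the values $F$ for $A'$ and $F'$ for $B'$ obey
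\begin{equation}
F\le u(t)\quad\text{and}\quad F'\le v(t)\qquad\text{for some }t\in[0,T]\;. \label{MDR}
\end{equation}
Put $r_0=-du/dt$ and $r_1=dv/dt$. The curve is {\it concave} if $r_0,r_1>0$ on $(0,T)$ and $r_1/r_0$ is nonincreasing. We shall use two concave examples.

The derivation of (\ref{LDQ}) gives $F+F'\le-\gamma_{\rm q}/2$ for every joint measurement to which the MDR applies. The general relations of Refs.~\cite{Ozawa-joint,Branciard} apply to all of them. Since $F,F'\le0$, for the state $|\psi_{12}\rangle$ we may take
\begin{equation}
u=-t/2\;,\qquad v=-(\gamma_{\rm q}-t)/2\;,\qquad 0\le t\le\gamma_{\rm q}\;. \label{line}
\end{equation}

Next let the readings be $\pm1$, and let $Z$, $X$ be anticommuting Hermitian operators of particle 2 with $Z^2,X^2\le I$. By Naimark's theorem the two readings are commuting operators $M$, $M'$ with $M^2=M'^2=I$. Then $(aZM+bXM')^2\le a^2+b^2$ for real $a,b$. The choice $a=E(Z,M)$, $b=E(X,M')$ gives, for every state,
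\begin{equation}
E(Z,M)^2+E(X,M')^2\le1\;.
\end{equation}
This known inequality \cite{TV,Kurzynski} is Branciard's refined qubit MDR \cite{Branciard} written with $E=1-\epsilon^2/2$. For $A'=g_0Z$ and $B'=g_1X$ with $g_0,g_1\ge0$ it gives the curve
\begin{equation}
u=g_0\cos t\;,\qquad v=g_1\sin t\;,\qquad 0\le t\le\pi/2\;, \label{ellipse}
\end{equation}
which is concave when $g_0,g_1>0$.

\section{The constraint of MDR on successive correlations}

\subsection{A family of bipartite states}

We first construct the measurements that will attain our bound. In this subsection $Z=\sigma_z$, $X=\sigma_x$, and $|\Phi\rangle=(|00\rangle+|11\rangle)/\sqrt2$.

\begin{proposition}\label{prop}
Assign to each history a point $(z_h,x_h)$ of the unit disk, with $(0,0)$ for the empty history, such that
\begin{equation}
z_{h0}\ge z_h\;,\quad x_{h0}=x_h\;,\qquad x_{h1}\ge x_h\;,\quad z_{h1}=z_h\;.
\end{equation}
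For the initial state $|\Phi\rangle$ there are meters with readings $\pm1$ such that $E(Z_2,M_k)=z_h$ for each history $h$ of type $0$ and $E(X_2,M_k)=x_h$ for each history $h$ of type $1$, where $k$ is the length of $h$. The meters pass on one qubit and a classical record.
\end{proposition}

\noindent{\bf Proof:} We use the standard steering construction \cite{HJW} repeatedly. Let
\begin{equation}
\varrho(z,x)=\tfrac12(I+zZ+xX)\;,\qquad
|\psi(z,x)\rangle=\big(\sqrt{2\varrho(z,x)}\otimes I\big)|\Phi\rangle\;.
\end{equation}
In this state $\langle Z_2\rangle=z$ and $\langle X_2\rangle=x$. We maintain the property that after the history $h$ the state is $|\psi(z,x)\rangle$ with $|z|=z_h$ and $|x|=x_h$, the signs being known from the record.

Suppose the next setting is 0, and put $z'=z_{h0}$. If $z'=|z|$, the meter leaves the qubit alone and shows the sign of $z$, or $+1$ if $z=0$. If $z'>|z|$, then $\varrho(z,x)$ is invertible, and the meter applies the Kraus operators
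\begin{equation}
K_\pm=\sqrt{q_\pm}\;\varrho(\pm z',x)^{1/2}\varrho(z,x)^{-1/2}\;,\qquad q_\pm=\tfrac12(1\pm z/z')\;, \label{Kraus}
\end{equation}
with readings $\pm1$. They obey $\sum_\pm K_\pm^\dagger K_\pm=I$ because $\sum_\pm q_\pm\varrho(\pm z',x)=\varrho(z,x)$. Moreover $K_\pm|\psi(z,x)\rangle=\sqrt{q_\pm}\,|\psi(\pm z',x)\rangle$. In both cases the property is kept and $E(Z_2,M)=z'$. Setting 1 is treated in the same way. Q.E.D.

\subsection{The constraint for an arbitrary MDR}

Given weights $w_k^y\ge0$, write $W_k^y=\sum_{j\ge k}w_j^y$. Define functions $R_k(r_0,r_1)$ of two nonnegative variables by $R_{n+1}=0$ and
\begin{equation}
R_k=\sum_{y=0,1}\max\big\{(w_k^y+p_k^yW_{k+1}^y)\,r_y\,,\;p_k^yR_{k+1}\big\}\;. \label{rec}
\end{equation}
Each $R_k$ is convex, piecewise linear, positively homogeneous, and nondecreasing in both variables.

\begin{theorem}\label{main}
If the MDR (\ref{MDR}) holds, then any $n$ successive meters satisfy
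\begin{equation}
\sum_{k=1}^n\big(w_k^0F_k^0+w_k^1F_k^1\big)\le W_1^0u(T)+W_1^1v(0)+\int_0^TR_1\big(r_0(t),r_1(t)\big)\,dt\;. \label{bound}
\end{equation}
If the curve is concave, equality holds for some numbers $F_h$ that obey (\ref{MDR}) on every linked pair. For the curve (\ref{ellipse}) with $g_0,g_1>0$, these numbers are produced by meters acting on $|\Phi\rangle$.
\end{theorem}

\noindent{\bf Proof:} We decompose each $F_h$ into contributions from the levels $t$. Each level is then treated by the backward induction of optimal stopping theory \cite{CRS}.

For $h$ of type 0 let $\tau_h=\max\{t:u(t)\ge F_h\}$, and let $\chi_h(t)$ be the indicator of $t>\tau_h$. For $h$ of type 1 let $\tau_h=\min\{t:v(t)\ge F_h\}$, and let $\chi_h(t)$ be the indicator of $t<\tau_h$. The sets are nonempty by (\ref{MDR}), applied with a constant second reading. For the two types respectively,
\begin{equation}
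F_h\le u(\tau_h)=u(T)+\int_0^T\!\chi_hr_0\,dt\;,\qquad
F_h\le v(\tau_h)=v(0)+\int_0^T\!\chi_hr_1\,dt\;. \label{layer}
\end{equation}
If $h$ of type 0 and $h'$ of type 1 are linked, (\ref{MDR}) supplies a $t$ with $\tau_{h'}\le t\le\tau_h$. Therefore
\begin{equation}
\chi_h\chi_{h'}=0\qquad\text{for linked histories.} \label{excl}
\end{equation}

Fix $t$. Put $J_h=0$ for histories of length $n$, and for length $k-1$ put
\begin{equation}
J_h=\sum_{y=0,1}\big(w_k^yr_y\chi_{hy}+p_k^yJ_{hy}\big)\;. \label{J}
\end{equation}
By (\ref{layer}), the left side of (\ref{bound}) is at most $W_1^0u(T)+W_1^1v(0)+\int_0^TJ_\emptyset\,dt$. We show by downward induction on $k$ that $J_h\le R_k$ for all $h$ of length $k-1$.

If $\chi_{hy}=0$, the term $y$ of (\ref{J}) is at most $p_k^yR_{k+1}$ by the induction hypothesis. If $\chi_{hy}=1$, then by (\ref{excl}) $\chi$ vanishes on all continuations of $hy$ of the other type. Hence $J_{hy}\le W_{k+1}^yr_y$, and the term is at most $(w_k^y+p_k^yW_{k+1}^y)r_y$. These are the two entries in (\ref{rec}), so (\ref{bound}) is proved.

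Now let the curve be concave. Along it, $R_{k+1}/r_0=R_{k+1}(1,r_1/r_0)$ is nonincreasing in $t$ and $R_{k+1}/r_1$ is nondecreasing. So there are thresholds $s_k^0,s_k^1\in[0,T]$ with the following property. In the term $y=0$ of (\ref{rec}), the first entry is a maximum for $t>s_k^0$ and the second for $t<s_k^0$. In the term $y=1$, the first entry is a maximum for $t<s_k^1$ and the second for $t>s_k^1$.

Attach an interval $[t_h^-,t_h^+]$ to each history, starting from $[0,T]$. At step $k$, setting 0 moves the right end to the point of the current interval nearest to $s_k^0$. Setting 1 moves the left end to the point of the current interval nearest to $s_k^1$. Put $F_h=u(t_h^+)$ for type 0 and $F_h=v(t_h^-)$ for type 1. The intervals are nested along each history, so (\ref{MDR}) holds for linked pairs. Also (\ref{layer}) holds with equality.

We claim that $J_h=R_k$ for almost all $t$ in the interval of a history $h$ of length $k-1$. If the step to $hy$ removes $t$ from the interval, then $\chi=1$ on $hy$ and on all its continuations of type $y$. The term $y$ of (\ref{J}) then equals the first entry in (\ref{rec}). If $t$ remains, the term equals the second entry by induction. In each case this entry is a maximum, by the choice of thresholds. Thus (\ref{bound}) is an equality.

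For the curve (\ref{ellipse}), apply Proposition \ref{prop} with $z_h=\cos t_h^+$ and $x_h=\sin t_h^-$. Q.E.D.

To recover (\ref{LDQ}), take $n=2$, $p_1^0=p_2^1=1$, $w_1^0=w_2^1=1$, and the other weights zero. Then $R_1=\max\{r_0,r_1\}$, and the line (\ref{line}) gives the bound $-\gamma_{\rm q}/2$.

The same line gives a constraint for any $n$ and any pair of observables. For unbiased settings and $w_k^y=2^{k-1}$ we have $w_k^y+W_{k+1}^y/2=2^{n-1}$ for all $k$. Hence $R_1(\frac12,\frac12)=2^{n-1}$, and
\begin{equation}
\sum_{k=1}^n\frac{2^{k-1}}{2^n-1}\big(F_k^0+F_k^1\big)\le-\frac{\gamma_{\rm q}}2\Big(1-\frac1{2^n-1}\Big)\;.
\end{equation}
A single meter that knows its setting is not bound by the MDR at all. In a long sequence, at least one meter is bound by it up to an exponentially small margin.

\subsection{Physical consequences for the CHSH inequality}

Let particle 2 be measured with one of two arbitrary $\pm1$-valued observables $\hat a$, $\hat b$. By Naimark's theorem we may assume $\hat a^2=\hat b^2=I$. With $A'=\hat a+\hat b$, $B'=\hat a-\hat b$ and readings $\pm1$, the CHSH value of meter $k$ is
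\begin{equation}
S_k=F_k^0+F_k^1\;.
\end{equation}
From now on $w_k^0=w_k^1=w_k$, and $W_k=\sum_{j\ge k}w_j$.

The operators $A'$ and $B'$ anticommute, and $A'^2+B'^2=4$. So $A'^2$ commutes with both, and measuring it first changes no $S_k$. On the eigenspace where $A'^2=4\cos^2\theta$, $0\le\theta\le\pi/2$, the curve (\ref{ellipse}) applies with $g_0=2\cos\theta$ and $g_1=2\sin\theta$. Theorem \ref{main} then gives the maximum over all states, observables and instruments:
\begin{equation}
\max\sum_kw_kS_k=\max_\theta\int_0^{\pi/2}R_1(2\cos\theta\sin t,\,2\sin\theta\cos t)\,dt\;. \label{tsirelson}
\end{equation}
For $\theta=0$ or $\pi/2$ the integral is $2W_1$, which is attained classically. The set of vectors $(S_1,\dots,S_n)$ is convex, since the source may distribute shared randomness, and it is invariant under changes of sign. So (\ref{tsirelson}) determines the closure of this set for any distribution of the settings.

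Let $r_>$ and $r_<$ be the larger and the smaller argument of $R_1$ in (\ref{tsirelson}), and write $[x]_+=\max\{x,0\}$. Appendix A shows that for $0\le\kappa\le1$
\begin{equation}
\int_0^{\pi/2}\!r_>\,dt=2\;,\qquad
\int_0^{\pi/2}\![r_<-\kappa r_>]_+\,dt\le2\big(\sqrt{2+2\kappa^2}-1-\kappa\big)\;, \label{integrals}
\end{equation}
with equality at $\theta=\pi/4$.

\begin{theorem}\label{fair}
Let all settings be unbiased.

(i) For all weights, the maximum in (\ref{tsirelson}) is attained at $\theta=\pi/4$.

(ii) The maximum of $\min_kS_k$ in QM is $S_{\rm u}(n)=2\sqrt2\,\lambda_1$, where $1/\sqrt2<\lambda_1<\dots<\lambda_n=1$ is the unique such solution of
\begin{equation}
\lambda_{k+1}=\lambda_1+\lambda_k-\sqrt{1-\lambda_k^2}\;,\qquad 1\le k<n\;. \label{lambda}
\end{equation}

(iii) The sequence $(2^n-1)[S_{\rm u}(n)-2]$ decreases from $2\sqrt2-2$ to a limit $c$ with $0.675<c<0.679$.
\end{theorem}

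\noindent{\bf Proof:} (i) The function $R_1$ is now symmetric. On $[0,1]$, $R_1(1,x)$ is convex, nondecreasing and piecewise linear. Hence $R_1$ is a nonnegative combination of $r_>$ and of finitely many functions $[r_<-\kappa r_>]_+$, with coefficients independent of $\theta$. The claim follows from (\ref{integrals}).

(ii) Existence and uniqueness of the solution are shown in Appendix B. Put $\mu_k=\sqrt{1-\lambda_k^2}$. Take $\theta=\pi/4$, and run the interval construction in the proof of Theorem \ref{main} with
\begin{equation}
\cos s_k^0=\sin s_k^1=\lambda_k\;. \label{thresholds}
\end{equation}
As long as all settings agree, meter $k$ has $F_h=\sqrt2\lambda_k$. If the setting first changes at meter $j+1$, that meter has $F_h=\sqrt2\mu_j$ and the interval shrinks to a point. Later meters then have $\sqrt2\lambda_j$ or $\sqrt2\mu_j$ according to their setting. Thus $S_1=2\sqrt2\lambda_1$ and, for $k\ge2$,
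\begin{equation}
\frac{S_k}{\sqrt2}=2^{2-k}(\lambda_k+\mu_{k-1})+\sum_{j=1}^{k-2}2^{-j}(\lambda_j+\mu_j)\;. \label{Sk}
\end{equation}
On inserting $\mu_j=\lambda_1+\lambda_j-\lambda_{j+1}$ the sum telescopes, and $S_k=2\sqrt2\lambda_1$ for every $k$.

It remains to find weights for which (\ref{thresholds}) are optimal thresholds. Define a positive decreasing sequence by
\begin{equation}
\beta_1=1\;,\qquad \beta_{k+1}=\frac{2\mu_k}{\lambda_k+\mu_k}\,\beta_k\quad(k<n)\;.
\end{equation}
Set $W_{n+1}=0$ and $W_k=(\beta_k+W_{k+1})/2$. Downward induction gives $W_{k+1}<\beta_k$, so $w_k=W_k-W_{k+1}>0$. For these weights (\ref{rec}) reads
\[
R_k=\tfrac12\sum_y\max\{\beta_kr_y,\,R_{k+1}\}\;.
\]
For $k=n$ the thresholds are $0$ and $\pi/2$, in agreement with (\ref{thresholds}). Suppose (\ref{thresholds}) is valid for $k+1$. The point $t=\arccos\lambda_k$ lies between $s_{k+1}^0$ and $s_{k+1}^1$, and there $(r_0,r_1)=\sqrt2(\mu_k,\lambda_k)$. So at this point
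\[
R_{k+1}=\tfrac12\beta_{k+1}(r_0+r_1)=\beta_kr_0\;.
\]
The two entries coincide, so this point is a valid threshold $s_k^0$. By symmetry $\arcsin\lambda_k$ is a valid $s_k^1$. With part (i), every quantum strategy therefore obeys
\begin{equation}
W_1\min_kS_k\le\sum_kw_kS_k\le2\sqrt2\,\lambda_1W_1\;. \label{certificate}
\end{equation}

Part (iii) is proved in Appendix B. Q.E.D.

Solving (\ref{lambda}) for the first few $n$ gives
\begin{equation}
S_{\rm u}(1)=2\sqrt2\;,\quad S_{\rm u}(2)=\tfrac85\sqrt2\;,\quad S_{\rm u}(3)\approx2.107\;,\quad S_{\rm u}(4)\approx2.048\;.
\end{equation}
The last two come from $(\lambda_k)\approx(0.7450,\,0.8230,\,1)$ and $(0.7242,\,0.7587,\,0.8314,\,1)$.

The construction of the weights did not use (\ref{lambda}). So every sequence $1/\sqrt2<\lambda_1<\dots<\lambda_n=1$ gives, through (\ref{Sk}), a boundary point of the quantum set. For $n=2$ these points form the trade-off found in \cite{Silva} and checked numerically in \cite{BBS}.

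The bias of a meter's setting does not enter its own CHSH value, but it changes the disturbance passed on to later meters \cite{Silva}. Its effect on the optimum is large.

\begin{theorem}\label{biased}
Let $S_{\rm b}(n)$ be the supremum of $\min_kS_k$ over all quantum strategies and all probabilities $0<p_k^0<1$. As $n\to\infty$,
\begin{equation}
S_{\rm b}(n)=2+\frac{\pi^2+o(1)}{n^2}\;.
\end{equation}
\end{theorem}

\noindent{\bf Proof:} The upper bound is derived from (\ref{tsirelson}) in Appendix C. For the lower bound fix $0<\phi<\pi$, let $n$ be large, and put
\[
\alpha_k=\frac\phi n\tan\Big[\phi\Big(\frac kn-\frac12\Big)\Big]\;,\qquad 0\le k\le n\;.
\]
Take $\theta=\pi/4$ and $p_k^1=n^{-4}$. Apply Proposition \ref{prop} with $z_h=\sin(\pi/4+\alpha_k)$ when $h$ consists of $k$ zeros, and $x_h=\cos(\pi/4+\alpha_{k-1})$ when $h$ consists of $k-1$ zeros followed by a one. After the first setting 1 the point $(z_h,x_h)$ stays fixed. All settings before meter $k$ are 0 except with probability $O(n^{-3})$, so
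\[
S_k=\cos\alpha_k+\sin\alpha_k+\cos\alpha_{k-1}-\sin\alpha_{k-1}+O(n^{-3})\;.
\]
Uniformly in $k$ we have $\alpha_k=O(1/n)$ and $\alpha_k-\alpha_{k-1}=\phi^2/n^2+\alpha_k^2+O(n^{-3})$. Hence $S_k=2+\phi^2/n^2+O(n^{-3})$, and $\phi$ may be taken arbitrarily close to $\pi$. Q.E.D.

\subsection{An experimental scheme and its noise threshold}

The strategy of Theorem \ref{fair} has a simple form. A source emits $|\Phi\rangle$, for example as a pair of polarization-entangled photons, and particle 2 is measured along $(Z\pm X)/\sqrt2$. Suppose $y_1=0$; for $y_1=1$ exchange $Z$ and $X$.

As long as the settings are 0, meter $k$ applies the filters (\ref{Kraus}). They are positive and diagonal in the $Z$ basis, with
\begin{equation}
K_\pm^2=\frac{\lambda_k\pm z}{2\lambda_k}\,\mathrm{diag}\Big(\frac{1\pm\lambda_k}{1+z},\,\frac{1\mp\lambda_k}{1-z}\Big)\;,
\end{equation}
where $z=\lambda_{k-1}M_{k-1}$, and $z=0$ for $k=1$. The first meter with setting 1 measures $X$ sharply, which gives the required correlation $\sqrt{1-z^2}$. Every later meter repeats the last reading obtained with its own setting. The record holds either the setting and last reading of the initial run, or the two final readings. Three bits therefore suffice for every $n$.

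This scheme also has the best possible tolerance to white noise. For the state $V|\Phi\rangle\langle\Phi|+(1-V)I/4$ and unbiased settings, all $n$ meters can violate the CHSH inequality if and only if
\begin{equation}
V>2/S_{\rm u}(n)\;.
\end{equation}
Indeed, for traceless $\hat a$ and $\hat b$ the noise multiplies every $S_k$ by $V$, which gives sufficiency. Any binary qubit observable is a mixture of sharp traceless ones and $\pm I$, and $S_k\le2$ whenever $\hat a$ or $\hat b$ is $\pm I$. So (\ref{certificate}) yields $\sum_kw_kS_k\le W_1\max\{2,VS_{\rm u}(n)\}$, which gives necessity. The thresholds for three and four meters are about $0.949$ and $0.976$.

\section{Conclusions}

We have extended the theorem of Li, Du and Qiao from one interaction to any number of successive meters with randomly chosen settings. For a concave MDR curve, the resulting inequalities are the strongest that follow from applying the MDR to pairs of readings. For the CHSH inequality these pairwise conditions capture every restriction that QM places on $(S_1,\dots,S_n)$. This gives the exact trade-off for all $n$, the optimal common violation with unbiased settings, its leading order with optimal bias, and the exact noise threshold. It answers the questions on classically assisted observers raised in Refs.~\cite{Silva,BC}.

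Two cases remain open. For general observables $A'$ and $B'$, the bound (\ref{bound}) holds, but we do not claim that quantum meters attain it. Our upper bounds also hold when only a bare qubit is passed on, but our optimal strategies use a classical record, so the optimum without a record is not determined here.

\appendix

\section{The integrals in Eq.~(\ref{integrals})}

Here $r_0=2\cos\theta\sin t$ and $r_1=2\sin\theta\cos t$, so $r_1-r_0=2\sin(\theta-t)$. Thus $r_>=r_1$ for $t<\theta$ and $r_>=r_0$ for $t>\theta$, which gives $\int r_>\,dt=2\sin^2\theta+2\cos^2\theta=2$.

For $\theta=0$ or $\pi/2$ the second integral vanishes. Otherwise, on $[0,\theta]$ we have $r_<-\kappa r_>=-2f'(t)$ with $f(t)=\cos\theta\cos t+\kappa\sin\theta\sin t$. The function $f$ rises to its maximum $\sqrt{\cos^2\theta+\kappa^2\sin^2\theta}$ at $\tan t=\kappa\tan\theta$, and then falls to $f(\theta)=\cos^2\theta+\kappa\sin^2\theta$. The range $[\theta,\pi/2]$ is the same with sine and cosine exchanged. The integral therefore equals
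\[
2\Big(\sqrt{\cos^2\theta+\kappa^2\sin^2\theta}+\sqrt{\sin^2\theta+\kappa^2\cos^2\theta}-1-\kappa\Big)\;.
\]
By concavity of the square root this is largest at $\theta=\pi/4$, which proves (\ref{integrals}). We also note that
\begin{equation}
2\big(\sqrt{2+2\kappa^2}-1-\kappa\big)=\frac{2(1-\kappa)^2}{\sqrt{2+2\kappa^2}+1+\kappa}
\le\frac{(1-\kappa)^2}{1+\kappa}\le\frac{(1-\kappa)^2(2-\kappa)}2\;. \label{quadratic}
\end{equation}

\section{The solution of Eq.~(\ref{lambda})}

Regard $\lambda_1\ge1/\sqrt2$ as a variable. Where it is defined, each $\lambda_k$ is continuous and strictly increasing in $\lambda_1$, and all $\lambda_k$ equal $1/\sqrt2$ when $\lambda_1=1/\sqrt2$. If $\lambda_n=1$ at $\lambda_1=\ell_n$, then $\lambda_{n+1}=1+\ell_n>1$ there. So $\lambda_{n+1}=1$ at a unique $\ell_{n+1}\in(1/\sqrt2,\ell_n)$. Starting from $\ell_1=1$, this proves existence and uniqueness. The solution increases with $k$ because $\lambda_{k+1}-\lambda_k=\lambda_1-\mu_k>0$.

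Put $d_k=\sqrt2\lambda_k-1$, so that $S_{\rm u}(n)-2=2d_1$. Equation (\ref{lambda}) becomes
\[
d_{k+1}=d_1+2d_k+e(d_k)\;,\qquad e(d)=1-d-\sqrt{1-2d-d^2}\;,
\]
where $e$ is increasing and $e(0)=0$. With $\xi_0=d_n=\sqrt2-1$, iteration gives
\begin{equation}
(2^n-1)d_1=\xi_0-\sum_{i=1}^{n-1}2^{i-1}e(d_{n-i})\;. \label{unroll}
\end{equation}
In particular $d_1$ decreases to $0$ as $n$ grows.

The inverse of $d\mapsto2d+e(d)$ is the increasing function $\varphi(\xi)=\xi/2+\sqrt{1-\xi^2/4}-1$. Define $\xi_{i+1}=\varphi(\xi_i)$. Then $2^j\xi_j=\xi_0-\sum_{i=1}^j2^{i-1}e(\xi_i)$. Since $d_{n-i}=\varphi(d_{n-i+1}-d_1)$, induction on $i$ shows that $d_{n-i}$ increases with $n$ to $\xi_i$. By monotone convergence in (\ref{unroll}), $(2^n-1)[S_{\rm u}(n)-2]$ decreases to
\[
c=\lim_{j\to\infty}2^{j+1}\xi_j\;.
\]
From $\xi(1-\xi/2)\le2\varphi(\xi)\le\xi$ we get $2^{j+1}\xi_j(1-\xi_j)\le c\le2^{j+1}\xi_j$. To six decimals, $\xi_1,\dots,\xi_6$ are
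\[
0.185425\;,\quad0.088405\;,\quad0.043225\;,\quad0.021379\;,\quad0.010632\;,\quad0.005302\;.
\]
Taking $j=6$ gives $0.675<c<0.679$.

\section{The upper bound in Theorem \ref{biased}}

Fix $\theta$ and $t$ in (\ref{tsirelson}). Put $D=r_>-r_<$ and $G_k=R_k-W_kr_>$. Let $q_k$ be the probability that meter $k$ receives the setting belonging to $r_<$. Expanding the two maxima in (\ref{rec}) shows that $G_k$ is the largest of the four numbers
\begin{equation}
\begin{array}{ll}
\text{(a) }\ w_kr_>-(w_k+q_kW_{k+1})D\;, & \text{(b) }\ q_kG_{k+1}\;,\\[3pt]
\text{(c) }\ (1-q_k)G_{k+1}-(w_k+q_kW_{k+1})D\;,\quad & \text{(d) }\ G_{k+1}-w_kr_>\;.
\end{array}
\end{equation}
Since $G_{n+1}=0$, all $G_k$ are nonnegative, and $G_k=G_{k+1}$ when $w_k=0$. By (\ref{tsirelson}) and (\ref{integrals}),
\begin{equation}
W_1\big(\min_kS_k-2\big)\le\max_\theta\int_0^{\pi/2}G_1\,dt\;. \label{excess}
\end{equation}
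Fix $0<\delta\le1/4$. Call a meter {\it balanced} if both of its settings have probability at least $\delta$.

{\it Many balanced meters.} Give the $j$th balanced meter the weight $(1-\delta)^{1-j}$, and all other meters the weight zero. Downward induction gives $G_k\le w_kr_>$ at each balanced meter: if $G_{k+1}\le w_kr_>/(1-\delta)$, then each of (a)--(d) is at most $w_kr_>$. Hence $G_1\le r_>$. If at least $\sqrt n$ meters are balanced, (\ref{excess}) gives
\[
\min_kS_k-2\le2(1-\delta)^{\sqrt n-1}=o(n^{-2})\;.
\]

{\it Few balanced meters.} Otherwise $m>n-\sqrt n$ meters favor one setting with probability above $1-\delta$. List those that favor 0 in order of time, followed by those that favor 1 in reverse order of time. Give the $i$th meter on the list the weight
\[
\omega_i=\sin^2\frac{\pi i}{m+1}\;,
\]
and give the balanced meters the weight zero. Then $W_1=(m+1)/2$. Put $\Sigma_i=\omega_1+\dots+\omega_i$ and $D'=(1-\delta)D$. We claim that
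\begin{equation}
G_1\le L:=\max_{0\le i\le m}\big(\omega_ir_>-D'\Sigma_i\big)\;. \label{claim}
\end{equation}

Exchanging the two settings reverses the list and leaves the weights unchanged, so we may assume $r_>=r_0$. Let $N_k$ be the total weight of the meters before meter $k$ that favor 0, and put $H_k=L+D'N_k\ge0$. We prove $G_k\le H_k$ by downward induction. The step is immediate for a meter of weight zero. So let meter $k$ be the $i$th on the list.

If it favors 0, then $q_k<\delta$, $H_{k+1}=L+D'\Sigma_i\ge\omega_ir_>$, and $H_k=H_{k+1}-D'\omega_i$. Since $D\le r_>$, the numbers (a), (c) and (d) are at most $H_{k+1}-D\omega_i\le H_k$. The number (b) is at most $\delta H_{k+1}\le H_{k+1}-(1-\delta)\omega_ir_>\le H_k$.

If it favors 1, then $q_k>1-\delta$ and $H_k=H_{k+1}$, which bounds (b), (c) and (d). The order of the list gives $\Sigma_i=W_k+N_k$. So (a) is at most $\omega_ir_>-D'W_k\le L+D'N_k=H_k$. As $H_1=L$, this proves (\ref{claim}).

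Telescoping gives
\[
L\le\sum_{i=1}^m\big[(\omega_i-\omega_{i-1})r_>-D'\omega_i\big]_+\;.
\]
The terms with $i>(m+1)/2$ vanish, and the term $i=1$ has integral at most $2\omega_1=O(m^{-2})$. Every other term equals $(1-\delta)\omega_i[r_<-\kappa_ir_>]_+$, where
\[
0\le1-\kappa_i=\frac{\omega_i-\omega_{i-1}}{(1-\delta)\omega_i}\le\min\Big\{1,\frac3i\Big\}\;.
\]
Here we used $\omega_{i-1}/\omega_i\ge(1-1/i)^2$ and $\delta\le1/4$. By (\ref{integrals}) and (\ref{quadratic}), the integral of this term is at most
\[
\frac{2}{1-\delta}\Big(1+\frac3i\Big)\big(\sqrt{\omega_i}-\sqrt{\omega_{i-1}}\big)^2\;.
\]
Each square is at most $\pi^2/m^2$. By the Cauchy-Schwarz inequality, the sum of the squares over $i\le(m+1)/2$ is at most $\frac{\pi}{m+1}\int_0^{\pi/2}\cos^2x\,dx=\frac{\pi^2}{4(m+1)}$. Equation (\ref{excess}) now gives
\[
\min_kS_k-2\le\frac{\pi^2}{(1-\delta)(m+1)^2}+O\Big(\frac{\log m}{m^3}\Big)\;.
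\]
Both cases are uniform in the probabilities $p_k^y$. Hence $\limsup_n n^2[S_{\rm b}(n)-2]\le\pi^2/(1-\delta)$, and letting $\delta\to0$ completes the proof.

\end{document}
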